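# Morse theory on spaces of periodic configurations and forcing in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a Morse theory for translation-invariant variational problems on $\mathbb Z^d$ which makes no use of braids or of a comparison principle. Every sublevel set of the action can be contracted at a cost which is small compared with the volume. The contractions can be arranged in equivariant families whose dimension is proportional to the volume.

We apply this to lattice models with long-range coupling and to elliptic systems of any order on $\mathbb R^d$. The outcome is a forcing theorem of Poincaré–Birkhoff–Franks type in every dimension: two homologically visible periodic solutions force infinitely many, with mean actions dense in an interval. One non-acyclic regular sublevel set forces at least $cp$ solutions for each period lattice of large prime index $p$. For monotone systems, two crossing periodic solutions suffice.

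## 1. Prelude

For conservative systems with one degree of freedom, a few periodic solutions often force infinitely many. The classical instances are the theorems of Poincaré–Birkhoff and Franks [Fr]. Ghrist, van den Berg and Vandervorst [GVV] obtained such results for variational recurrence relations by turning the lap number into a Conley index on braid classes. In particular, under compact boundary conditions, two periodic solutions which cross force infinitely many others.

These arguments rest on the topology of the plane. The lap number is no longer monotone when there are two independent variables, or when the coupling reaches beyond nearest neighbors. Both situations are left open in the last section of [GVV]. For vector-valued unknowns there is no order structure at all.

We show that forcing survives in all of these situations. The mechanism uses the variational structure, the translation symmetry, and the fact that large regions of $\mathbb Z^d$ can have small boundary.

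### 1.1. Dissipative systems

By a *dissipative system* we mean either of the following.

- A *local action* on $\mathbb Z^d$, with vector-valued states and couplings of any sign and range (Definition 4).
- A Lagrangian $L=Q(x,u,Du,\dots,D^mu)+F(x,u)$ for maps $u:\mathbb R^d\to\mathbb R^\mu$, which is $\mathbb Z^d$-periodic in $x$ and uniformly convex in $D^mu$, with $Q$ of quadratic growth and $F$ superquadratic (Definition 12).

The second class contains the Allen–Cahn and Ginzburg–Landau equations in periodic media. It also contains, for every $d$, the Swift–Hohenberg equation
$$(1+\Delta)^2u-\alpha(x)u+u^3=h(x).$$

A *lattice* is a subgroup $\Lambda\subset\mathbb Z^d$ of finite index $|\Lambda|$. A function is *periodic* if it is invariant under some lattice, and has *period one* if it is invariant under $\mathbb Z^d$. Its *mean action* $W(u)$ is its action per unit volume. We write $W_\Lambda$ for the restriction of $W$ to $\Lambda$-periodic functions, and $W_1$ when $\Lambda=\mathbb Z^d$. Two solutions are *geometrically distinct* if they are not $\mathbb Z^d$-translates of each other.

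A periodic solution $u$ with $W(u)=c$ is *visible* if, for some $\Lambda$, it is an isolated critical point of $W_\Lambda$ and its critical groups
$$H^*\big(\{W_\Lambda\le c\},\{W_\Lambda\le c\}\setminus\{u\};\mathbb Q\big)$$
do not all vanish. Isolated critical points which are local minimizers are visible. So are nondegenerate critical points of any index at which the Morse lemma applies.

**Theorem 1.** *A dissipative system with two visible periodic solutions has infinitely many geometrically distinct periodic solutions. Their mean actions are dense in an interval of positive length.*

There is no twist condition, no symmetry in $u$, and no assumption on the remaining solutions. Visibility cannot be dropped (§8.1).

### 1.2. Counting solutions

Call an interval $I=[a,b]$, $a<b$, *essential* if it contains no critical value of $W_1$, and $\{W_1\le a\}$ is nonempty with nonzero reduced rational cohomology. This condition involves only the period-one problem.

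Let $n(\Lambda,I)\le\infty$ be the number of geometrically distinct solutions with mean action in $I$ whose group of integer periods is exactly $\Lambda$. A *ground state* is a minimizer of $W$ among all periodic functions. The *short range* condition below is defined in §2.1. It holds for all finite-range models and for all of our Lagrangians.

**Theorem 2.** *Let $I$ be an essential interval of a dissipative system, and let $\Lambda$ be any lattice of prime index $p$.*

*(a) There are $c(I)>0$ and $p_0(I)$ such that $n(\Lambda,I)\ge c(I)\,p$ whenever $p\ge p_0(I)$.*

*(b) If the system has short range, then $n(\Lambda,I)\ge1$ whenever $|I|\ge Cp^{-1/d}$.*

*(c) If it also has a ground state of period one, then $n(\Lambda,I)\ge c\,|I|^dp-1$.*

*The constants $C,c>0$ in (b) and (c) depend only on the system.*

There are at least $p^{d-1}$ lattices of index $p$, and each contains $p\mathbb Z^d$. Thus (a) yields at least $c(I)p^d$ geometrically distinct solutions of period $p$ in each variable. The exponent $1/d$ in (b) is optimal (§8.1).

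### 1.3. Monotone systems

When a comparison principle holds, no homological hypothesis is needed. The *monotone systems* of Definition 15 are ferromagnetic lattice models of any range and dimension, and scalar equations $\Delta u=f(x,u)$ between a subsolution and a supersolution. Two functions *cross* if neither is everywhere greater than or equal to the other.

**Theorem 3.** *For a monotone system, either all periodic solutions have period one and are totally ordered, or two of them cross. In the second case the system has an essential interval and a ground state of period one, so that Theorem 2 applies.*

This is the counterpart, for long-range coupling and higher dimensions, of the forcing theorem of [GVV] for compact boundary conditions. We do not obtain a substitute for the braid class. Solutions are distinguished by their periods and mean actions.

### 1.4. History and outline

For $d=1$, Shelukhin [Sh] extended Franks' theorem to a large class of symplectic manifolds by playing a Smith inequality against a bound on the lengths of bars in Floer homology; see also [Al]. Our proof of Theorem 2(b) follows that pattern. Index theories for $\mathbb Z/p$ were used to count subharmonics of ordinary differential equations in [MT, Ta]. Our concern is with $d\ge2$.

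In several variables, the theory of Moser and Bangert [Mo, Ba2, RS] treats minimizers and local minimizers of scalar problems. The closest results known to us are those of Bolotin and Rabinowitz [BR] and Li [Li], on the multiplicity of periodic mountain pass solutions in a gap between two scalar minimizers. Lower bounds of Arnold type for systems with a fixed period appear in [BF]. For even functionals, the symmetry $u\mapsto-u$ yields many solutions, as in [GG].

The contraction of §3 is a higher-dimensional form of Bangert's method of moving one loop at a time [Ba1, BK]. The use of nodal sets to build large families of small interfaces goes back to Gromov [Gr]; see also Guth [Gu]. The cohomological count is in the tradition of Fadell and Rabinowitz [FR], and the growth of the $\mathbb Z/p$-index of spaces of periodic points is studied in [TTY]. The main new ingredients are the translation-equivariant families of §3 and their use in Proposition 10.

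Local actions are treated in §§2–5. In §6 we reduce Lagrangians to local actions, §7 deals with monotone systems, and §8 contains examples and questions.

## 2. Spaces of periodic configurations

### 2.1. Axioms

Let $B\subset\mathbb R^\nu$ be compact and convex with nonempty interior. Give $B^{\mathbb Z^d}$ the product topology and the translations $(\tau^nu)_j=u_{j+n}$. For a lattice $\Lambda$ put $G=\mathbb Z^d/\Lambda$, and let $N_\Lambda$ be the compact convex set of $\Lambda$-periodic configurations.

**Definition 4.** A *local action* is a continuous function $S:B^{\mathbb Z^d}\to\mathbb R$ such that, for every lattice $\Lambda$, the function
$$W_\Lambda(u)=\frac1{|\Lambda|}\sum_{n\in G}S(\tau^nu),\qquad u\in N_\Lambda,$$
satisfies:

**(A1)** [*regularity*] $W_\Lambda$ is $C^1$ with Lipschitz gradient.

**(A2)** [*dissipativity*] $N_\Lambda$ is forward invariant under the flow $\psi^t$ of $-\nabla W_\Lambda$.

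Periodic *solutions* are the zeros of $\nabla W_\Lambda$. The gradient is $G$-equivariant, so this notion does not depend on which lattice of periods is used. The fixed set of $G$ in $N_\Lambda$ is the set of constant configurations. We identify it with $B$, and on it $W_\Lambda=W_1$.

Put
$$\operatorname{var}_r=\sup\{|S(u)-S(v)|:\ u=v\text{ on }[-r,r]^d\},\qquad \operatorname{osc}S=\max S-\min S .$$
By uniform continuity, $\operatorname{var}_r\to0$. The action has *short range* if $\sum_r r^{d-1}\operatorname{var}_r<\infty$.

A typical example is $S(u)=F(u_0)+\sum_nJ_n|u_n-u_0|^2$. Here the $J_n$ are summable and of arbitrary signs, $F$ is smooth with $u\cdot\nabla F(u)/|u|^2\to\infty$, and $B$ is a large ball.

Any lattice $\Lambda_0$ can play the role of $\mathbb Z^d$. One groups the sites of a fundamental domain of $\Lambda_0$ into a single site, and averages the translates of $S$ over that domain. This *regrouping* does not change $W_\Lambda$ for $\Lambda\subset\Lambda_0$.

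### 2.2. The induced flow

With $\Lambda$ fixed, write $N^c=\{u\in N_\Lambda:W(u)\le c\}$ and $B^c=\{u\in B:W_1(u)\le c\}$.

**Lemma 5.** *(i) If $[a,b]$ contains no critical value of $W_\Lambda$, then $N^a$ is an equivariant deformation retract of $N^b$. Regular sublevel sets are compact Euclidean neighborhood retracts.*

*(ii) Let $U$ be a neighborhood of the critical set at level $c$. There are arbitrarily small $\eta>0$ such that $\psi^T(N^{c+\eta})\subset N^{c-\eta}\cup U$ for some $T>0$.*

*Proof.* For (i), follow each orbit until it reaches $N^a$. This also retracts a relatively open subset of the convex set $N_\Lambda$ onto $N^a$.

If (ii) fails, then for large $i$ there are $y_i\in N^{c+1/i}$ with $\psi^i(y_i)\notin N^{c-1/i}\cup U$. A limit point $y$ of $\psi^{i-1}(y_i)$ satisfies $W(y)=W(\psi^1y)=c$, so it is critical. Then $\psi^i(y_i)$ accumulates at $y\in\operatorname{int}U$, a contradiction. ∎

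Consequently, subintervals of essential intervals are essential, and an essential interval $I$ has $|I|\le\operatorname{osc}S$. For $c\in I$ the integral homology of $B^c$ is finitely generated. Hence
$$\widetilde H^*(B^c;\mathbb F_p)\ne0\quad\text{for all }c\in I\text{ and all primes }p.\tag{1}$$

### 2.3. Patching

For $\chi:G\to[0,1]$, the *interface* $\partial\chi$ is the set of $n\in G$ such that $\chi$ is neither identically $0$ nor identically $1$ on $\{n,n+e_1,\dots,n+e_d\}$.

**Lemma 6.** *There is a nondecreasing function $\omega$, independent of $\Lambda$, with $\omega(s)\to0$ as $s\to0$, such that for all $u,g\in N_\Lambda$ and all $\chi$,*
$$W\big((1-\chi)u+\chi g\big)\le W(u)+\big(W(g)-\min W_\Lambda\big)+\omega\big(|\partial\chi|/|\Lambda|\big).$$
*In the short range case one can take $\omega(s)=C_0s$, with $C_0\ge\operatorname{osc}S$.*

*Proof.* Put $u'=(1-\chi)u+\chi g$ and $g'=(1-\chi)g+\chi u$. Since $W(g')\ge\min W_\Lambda$, it suffices to bound the average over $n\in G$ of
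$$D_n=S(\tau^nu')+S(\tau^ng')-S(\tau^nu)-S(\tau^ng).$$
Always $D_n\le2\operatorname{osc}S$. If the cube $n+[-r,r]^d$ misses $\partial\chi$, then $\chi\equiv0$ or $\chi\equiv1$ on it. On that cube the pair $u',g'$ agrees with $u,g$ up to order, so $D_n\le2\operatorname{var}_r$. We may therefore take
$$\omega(s)=\inf_r\big(2\operatorname{var}_r+2(2r+1)^d\,s\operatorname{osc}S\big).$$
For $r\ge1$, at most $2d(2r+1)^{d-1}|\partial\chi|$ sites have sup-distance exactly $r$ from $\partial\chi$. Each has $D_n\le2\operatorname{var}_{r-1}$. Summing over $r$ gives the linear bound in the short range case. ∎

## 3. Sweeping

By Lemma 6, a configuration can be replaced progressively by a nearly minimizing one, provided the interface stays small. We now construct large equivariant families of such replacements.

In this section $|\Lambda|=p$ is an odd prime. Let $\widehat G\subset\mathbb R^d/\mathbb Z^d$ be the group of the $p$ frequencies $\xi$ for which $n\mapsto e^{2\pi i\xi\cdot n}$ is $\Lambda$-periodic.

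### 3.1. Two elementary facts

**Lemma 7.** *(i) Let $h(t)=\sum_\beta c_\beta e^{2\pi i\beta t}$ be a real-valued trigonometric polynomial, not identically zero, with rational frequencies $|\beta|\le r$. The integers $n$ with $h(n)h(n+1)\le0$ have density at most $4r$.*

*(ii) Consider finitely many nonnegative continuous functions on a compact space, of which at most $b$ vanish at any one point. There is $\eta>0$ such that at most $b$ of them are $\le\eta$ at any one point.*

*Proof.* (i) If $T$ is an integer period of $h$, then $h$ has at most $2rT$ zeros per period. Each zero lies in at most two intervals $[n,n+1]$.

(ii) The $(\lfloor b\rfloor+1)$-st smallest value, if there is one, is a positive continuous function. ∎

### 3.2. Families of fronts

**Lemma 8.** *Let $0<r\le1/4$ and $r^dp>1$. There are a $G$-sphere $\Sigma$ of dimension $2k-1$, with $2k\ge r^dp-1$, and a continuous equivariant family*
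$$\chi_{f,s}:G\to[0,1],\qquad f\in\Sigma,\quad s\in[-2,2],$$
*such that $\chi_{f,-2}\equiv0$, $\chi_{f,2}\equiv1$ and $|\partial\chi_{f,s}|\le4drp$.*

*Proof.* Some translate of $[0,r]^d$ contains at least $r^dp$ points of $\widehat G$. Taking differences, so does $[-r,r]^d$. Let $V$ be the real span of the functions $\cos2\pi\xi\cdot n$ and $\sin2\pi\xi\cdot n$ with $0\ne\xi\in\widehat G\cap[-r,r]^d$. It is translation invariant and has even dimension $2k\ge r^dp-1$. Put $\Sigma=\{f\in V:\sum_Gf^2=1\}$. Each $f\in\Sigma$ is nonconstant and satisfies $|f|\le1$.

Consider the pairs $(n,j)$ with $n\in G$ and $e_j\notin\Lambda$. Such an $e_j$ generates $G$, so Lemma 7(i) applies to $t\mapsto f(te_j)-s$. Hence the segment $[f(n),f(n+e_j)]$ contains $s$ for at most $4drp$ pairs. By Lemma 7(ii) there is $\eta\in(0,1]$ such that, for every $(f,s)$, at most $4drp$ of these segments come within $\eta$ of $s$.

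Choose a continuous $\phi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-\eta]$ and to $1$ on $[\eta,\infty)$. Set $\chi_{f,s}(n)=\phi(s-f(n))$. If $n\in\partial\chi_{f,s}$, then one of the segments starting at $f(n)$ comes within $\eta$ of $s$. ∎

Let $Y$ be a $G$-space and $g:Y\to N_\Lambda$ an equivariant map. The *sweep*
$$\mathcal H_s(u,f,y)=(1-\chi_{f,s})\,u+\chi_{f,s}\,g(y)$$
is an equivariant homotopy from $u$ to $g(y)$. By Lemma 6,
$$W(\mathcal H_s(u,f,y))\le W(u)+\big(W(g(y))-\min W_\Lambda\big)+\omega(4dr).\tag{2}$$

### 3.3. Families of almost ground states

If there is a ground state of period one, $Y$ can be a point. In general, configurations of low action break the translation symmetry, and we need a highly connected family of them. Let $W_{\min}$ be the infimum of $W$ over all periodic configurations.

**Proposition 9.** *Consider a sequence of lattices of prime index such that each nonzero vector lies in only finitely many of them. For every $\varepsilon>0$ there is $c>0$ with the following property. For all but finitely many $\Lambda$ in the sequence there are a product $Y$ of $G$-spheres, each of dimension at least $cp$, and a continuous equivariant map $g:Y\to N_\Lambda$ with $W\circ g\le W_{\min}+\varepsilon$.*

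*Proof.* We modulate the phases of a fixed periodic pattern. Choose $\ell\ge3$ and an $\ell\mathbb Z^d$-periodic configuration $v$ with $W(v)\le W_{\min}+\varepsilon/3$. Let $\bar S$ be the average of $S\circ\tau^n$ over $n\in\{0,\dots,\ell-1\}^d$. It defines the same mean action as $S$, and it equals $W(v)$ at every translate of $v$.

Choose an integer $R$ such that $|\bar S(u)-\bar S(u')|\le\varepsilon/3$ whenever $u=u'$ on $[-R,R]^d$. Then choose $0<r<1/(2\ell)$ with
$$4d^2\ell r(2R+1)^d\operatorname{osc}S\le\varepsilon/3.\tag{3}$$

For $j=1,\dots,d$, let $V_j$ be the complex span of the characters of $G$ with frequencies $|\xi-e_j/\ell|_\infty\le r$. Let $\Sigma_j$ be its unit sphere, and put $Y=\Sigma_1\times\dots\times\Sigma_d$. The average of $e^{2\pi i\xi\cdot n}$ over $\xi\in\widehat G$ vanishes for $n\notin\Lambda$. By Weyl's criterion, $\widehat G$ equidistributes along the sequence, and $\dim_{\mathbb C}V_j/p\to(2r)^d$. This gives the dimension bound. We may assume that $p>\ell$ and that no $e_k$ lies in $\Lambda$.

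*Step 1: the phases vary slowly.* Put $\zeta=e^{2\pi i/\ell}$, and let $\mathcal L\subset\mathbb C$ be the union of the lines $\mathbb R\zeta^a$, $a\in\mathbb Z/\ell$. For $f\in\Sigma_j$ put $\tilde f(n)=\zeta^{-n_j}f(n)$. The distance from the segment $[\tilde f(n),\tilde f(n+e_k)]$ to $\mathcal L$ depends only on $n$ modulo $\Lambda$, because $\zeta\mathcal L=\mathcal L$.

The function $h(t)=\operatorname{Im}\big(\zeta^{-a}\tilde f(n+te_k)\big)$ is a trigonometric polynomial with frequencies $\pm\beta_\xi$. Here $\beta_\xi\in[-r,r]$ represents the $k$-th coordinate of $\xi-e_j/\ell$. We check that these frequencies are all distinct, so that $h\not\equiv0$. Since $e_k$ generates $G$, an element of $\widehat G$ is determined by its $k$-th coordinate. Thus the $\beta_\xi$ are distinct. Suppose that $\beta_\xi=-\beta_{\xi'}$.

- If $k=j$, then $2/\ell\in\frac1p\mathbb Z$. This is impossible for $3\le\ell<p$.
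- If $k\ne j$, then $\xi+\xi'=0$. The $j$-th coordinate shows that $2/\ell$ is within $2r<1/\ell$ of an integer, which is also impossible.

By Lemma 7(i), the segment meets $\mathcal L$ for at most $4d\ell rp$ pairs $(n,k)$ with $n\in G$. By Lemma 7(ii) there is $\eta>0$ such that, for every $j$ and $f\in\Sigma_j$, the same bound holds for the pairs whose segment comes within $\eta$ of $\mathcal L$. Call these pairs *bad* for $f$.

*Step 2: the map.* Choose a continuous partition of unity $(\phi_a)_{a\in\mathbb Z/\ell}$ on $\mathbb C$ such that $\phi_a=1$ at those points of the sector $2\pi a/\ell<\arg z<2\pi(a+1)/\ell$ which have distance at least $\eta$ from $\mathcal L$. For $y=(f_1,\dots,f_d)\in Y$ define
$$g(y)_n=\sum_{a\in(\mathbb Z/\ell)^d}\phi_{a_1}(f_1(n))\cdots\phi_{a_d}(f_d(n))\,v_a\ \in B.$$
This map is continuous and equivariant.

Suppose that no pair $(n',k)$ with $n'\in n+[-R,R]^d$ is bad for any $f_j$. On this cube each $\tilde f_j$ stays in a single sector $a_j$, at distance more than $\eta$ from $\mathcal L$. Hence $f_j(n')$ lies in the sector $a_j+n'_j$, and $g(y)_{n'}=v_{a+n'}$ throughout the cube. It follows that $\bar S(\tau^ng(y))\le W(v)+\varepsilon/3$.

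The remaining sites $n$ form a fraction at most $4d^2\ell r(2R+1)^d$ of $G$. Averaging over $n$ and using (3) gives $W(g(y))\le W_{\min}+\varepsilon$. ∎

## 4. Morse theory

We use Alexander–Spanier cohomology throughout. It is continuous, satisfies strong excision for compact pairs, and agrees with singular cohomology on locally contractible metric spaces [Sp, Ch. 6].

### 4.1. The equivariant count

Let $G\cong\mathbb Z/p$ with $p$ odd. Write $H_G^*$ for Borel cohomology over $\mathbb F_p$. Let $\theta\in H^2(BG)$ be the Euler class of the standard representation on $\mathbb C$; it is not a zero divisor in $H^*(BG)$. For a compact invariant subset $X$ of a finite-dimensional representation we use two classical results.

- **Smith's theorem** [Br, Ch. III]. If $X$ is $\mathbb F_p$-acyclic, then so is the fixed set $X^G$.
- **Localization** [Qu, §4]. The restriction $H^*_G(X)\to H_G^*(X^G)=H^*(BG)\otimes H^*(X^G)$ becomes an isomorphism after inverting $\theta$.

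**Proposition 10.** *Let $I$ be essential and let $\Lambda$ have odd prime index. Let $E$ be a $(2k-2)$-connected $G$-space, $k\ge1$. Suppose there is an equivariant homotopy $\mathcal H_s:N_\Lambda\times E\to N_\Lambda$, from the projection to a map independent of the first variable, such that*
$$W(\mathcal H_s(u,y))\le W(u)+|I|/2 .$$
*Then $n(\Lambda,I)\ge k$.*

*Proof.* No critical point with value in $I$ has period one. Since the index is prime, each such point has period group exactly $\Lambda$. We may assume that there are finitely many of them. Choose regular values $a<b$ of $W_\Lambda$ in $I$ with $b-a>|I|/2$. Let $m$ be the number of critical values between them. We show that $m\ge k$.

*Step 1: $\theta^m$ annihilates $H_G^*(N^b,N^a)$.* Let $c\in(a,b)$ be a critical value. Let $U$ be an invariant union of disjoint closed balls centered at the critical points of level $c$. The group permutes these balls freely, so $U$ maps equivariantly to $G$. Hence $\theta$ vanishes on $U$.

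Take $\eta$ and $T$ from Lemma 5(ii), and put $U'=U\cap N^{c+\eta}$. The self-map $\psi^T$ of the pair $(N^{c+\eta},N^{c-\eta})$ is equivariantly homotopic to the identity. It factors through $(N^{c-\eta}\cup U',N^{c-\eta})$. By excision, the cohomology of this last pair is $H_G^*(U',U'\cap N^{c-\eta})$, which $\theta$ annihilates. Hence $\theta$ annihilates $H_G^*(N^{c+\eta},N^{c-\eta})$. Lemma 5(i) and the exact sequences of triples give the claim.

*Step 2: restriction from $N^b$ to $N^a$ is divisible by $\theta^k$.* Fix $u_0\in B^a$. For an invariant set $X\ni u_0$, let $\widetilde H_G^*(X)$ be the kernel of restriction to $u_0$.

The sphere $S^{2k-1}\subset\mathbb C^k$ is a free $G$-complex of dimension $2k-1$, so it maps equivariantly to $E$. Follow $\mathcal H_s(u,\cdot)$, and then follow $\mathcal H_s(u_0,\cdot)$ backwards. This deforms the map
$$N^a\times S^{2k-1}\to N^b,\qquad (u,y)\mapsto u,$$
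equivariantly to the constant map $u_0$. Therefore every $\alpha\in\widetilde H^*_G(N^b)$ pulls back to zero on $N^a\times S^{2k-1}$.

By the Gysin sequence, $\alpha|_{N^a}=\theta^k\alpha'$ for some $\alpha'\in H^*_G(N^a)$. Restricting to $u_0$ shows that $\alpha'\in\widetilde H_G^*(N^a)$.

*Step 3.* Put $\mathcal M=\widetilde H^*_G(N^a)$. By Step 1, every class in $\theta^m\mathcal M$ extends to $N^b$. By Step 2, $\theta^m\mathcal M\subset\theta^k\mathcal M$.

If $m<k$, then $\theta^m\mathcal M=\theta\cdot\theta^m\mathcal M$. Looking at the lowest degree gives $\theta^m\mathcal M=0$. The fixed set of $N^a$ is $B^a$, so localization gives $\widetilde H^*(B^a;\mathbb F_p)=0$. This contradicts (1). ∎

### 4.2. Visible solutions

**Lemma 11.** *Suppose that the critical values of $W_1$ are nowhere dense and that there is no essential interval. Then an isolated critical point $u_*$ of $W_1$ with nonzero critical groups is the unique minimizer of $W_1$.*

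*Proof.* We use rational coefficients. Regular values are open and dense, and all nonempty regular sublevel sets are acyclic. Put $c=W_1(u_*)$. The set $B^c$ is a decreasing intersection of such sets, so it is acyclic.

If $c=\min W_1$, then $B^c$ is a connected set of critical points in which $u_*$ is isolated. Hence $B^c=\{u_*\}$.

Suppose that $c>\min W_1$. The relatively open set $\{W_1<c\}$ is acyclic, because each of its compact subsets lies in an acyclic sublevel set contained in it. Let $Z$ be the critical set at level $c$. The inclusion $\{W_1<c\}\to B^c\setminus Z$ has homotopy inverse $\psi^1$. Thus $H^*(B^c,B^c\setminus Z)=0$.

Both $\{u_*\}$ and $Z\setminus\{u_*\}$ are closed. By Mayer–Vietoris, $H^*(B^c,B^c\setminus\{u_*\})$ is a direct summand of $H^*(B^c,B^c\setminus Z)$. It therefore vanishes, a contradiction. ∎

## 5. Multiplicity of periodic solutions

We now prove Theorems 1 and 2 for local actions.

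*Proof of Theorem 2(b).* Let $I=[a,b]$, $C=4d\,2^{1/d}C_0$ and $r=(2/p)^{1/d}$. If $|I|\ge Cp^{-1/d}$, then $4dC_0r\le|I|\le C_0$. In particular $r\le1/4$ and $p$ is odd.

Take one $f\in\Sigma$ from Lemma 8 and one minimizer $g$ of $W_\Lambda$. By Lemma 6, the homotopy $(1-\chi_{f,s})u+\chi_{f,s}g$ contracts $N^a$ inside $N^b$.

If $W_\Lambda$ had no critical value in $I$, then $N^a$ would be a retract of $N^b$, hence contractible. Smith's theorem would contradict (1). So there is a $\Lambda$-periodic solution with mean action in $I$. It cannot have period one. ∎

*Proof of Theorem 2(c).* Put $r=|I|/(8dC_0)\le1/8$. We show that $n(\Lambda,I)\ge(r^dp-1)/2$. We may assume $r^dp>1$, so that $p$ is odd. Let $Y$ be a point and let $g$ be the ground state of period one. By (2), the sweep raises $W$ by at most $|I|/2$. Apply Proposition 10 with $E=\Sigma$. ∎

*Proof of Theorem 2(a).* Suppose that there are lattices $\Lambda_i$ of prime index $p_i\to\infty$ with $n(\Lambda_i,I)/p_i\to0$. Passing to a subsequence, their indicator functions converge pointwise to that of a subgroup $\Lambda_\infty$. This subgroup is finitely generated, so it lies in $\Lambda_i$ for large $i$.

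If $qn\in\Lambda_\infty$ for an integer $q\ge1$, then $n\in\Lambda_i$ for all large $i$, because $p_i\nmid q$. Hence $\mathbb Z^d/\Lambda_\infty$ is torsion-free, and so isomorphic to $\mathbb Z^{d'}$ with $d'\ge1$. Restricting $S$ to $\Lambda_\infty$-invariant configurations gives a local action on $\mathbb Z^{d'}$ with the same functions $W_{\Lambda_i}$ and $W_1$. We may therefore assume that $\Lambda_\infty=0$.

Apply Proposition 9 with $\varepsilon=|I|/4$. Apply Lemma 8 with a fixed $r$ such that $\omega(4dr)\le|I|/4$. By (2), the sweep parametrized by $E=\Sigma\times Y$ raises $W$ by at most $|I|/2$. The space $E$ is a product of spheres whose dimensions are at least a fixed positive multiple of $p_i$. Proposition 10 gives $\liminf n(\Lambda_i,I)/p_i>0$, a contradiction. ∎

*Proof of Theorem 1.* Suppose that the mean actions of the periodic solutions are nowhere dense. By Theorem 2(a), applied to subintervals, no regrouping of the system has an essential interval.

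By Lemma 11, a solution which is visible for a lattice $\Lambda_0$ is the unique minimizer of $W_{\Lambda_0}$. It then equals all of its translates, so it is the unique minimizer of $W_1$. Thus there is at most one visible solution. ∎

## 6. Higher order Lagrangian systems

### 6.1. Dissipative Lagrangians

For $u:\mathbb R^d\to\mathbb R^\mu$ and $m\ge1$, write $ju=(D^\alpha u)_{|\alpha|\le m}$.

**Definition 12.** A continuous Lagrangian $L=Q(x,ju)+F(x,u)$, which is $\mathbb Z^d$-periodic in $x$, is *dissipative* if for some $\delta,C>0$ and $q>2$:

**(L1)** $Q(x,\xi)$ has continuous derivatives in $\xi$ up to order two, and the second derivatives are bounded. Its Hessian in the variables of order $m$ is at least $\delta$.

**(L2)** $F_u$ is continuous, $|F_u(x,u)|\le C(1+|u|^{q-1})$, and
$$(F_u(x,u)-F_u(x,v))\cdot(u-v)\ge\delta|u-v|^q-C|u-v|^2 .$$

The mean action $W_\Lambda(u)=|\Lambda|^{-1}\int_{\mathbb R^d/\Lambda}L$ is a $C^1$ function on $X_\Lambda=(H^m\cap L^q)(\mathbb R^d/\Lambda)$. Its critical points are the periodic weak solutions. There is no upper bound on $q$. For the Swift–Hohenberg equation one uses $|D^2u|^2$ in place of $|\Delta u|^2$, which has the same integral.

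### 6.2. Reduction to a lattice

The following reduction is in the spirit of Amann and Zehnder [AZ]. We use local averages in place of Fourier modes in order to retain locality. It completes the proofs of Theorems 1 and 2.

**Theorem 13.** *To every dissipative Lagrangian there corresponds a short range local action with the following properties, for every $\Lambda$.*

*(i) The two sets of $\Lambda$-periodic solutions are equivariantly homeomorphic, with the same mean actions.*

*(ii) Corresponding sublevel sets are homotopy equivalent, and corresponding critical groups are isomorphic.*

Let $\Omega=[0,1]^d$. Divide each unit cell into $M^d$ equal cubes, and let $P$ be the $L^2$-projection onto functions which are constant on each small cube. We identify such functions $z$ with configurations in $(\mathbb R^\nu)^{\mathbb Z^d}$, where $\nu=\mu M^d$. For $K>0$ put
$$A(u)[\varphi]=\int_{\mathbb R^d/\Lambda}Q_\xi(x,ju)\cdot j\varphi+F_u(x,u)\cdot\varphi+K\,Pu\cdot\varphi .$$
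All constants below are independent of $\Lambda$.

**Lemma 14.** *There are $M,K$ and $\gamma,\kappa>0$ such that*
$$\big(A(u)-A(v)\big)[\rho(u-v)]\ge\kappa\int\rho\,\big(|j(u-v)|^2+|u-v|^q\big)$$
*for all $u,v\in X_\Lambda$ and every smooth $\Lambda$-periodic $\rho>0$ with $|D^\alpha\rho|\le\gamma\rho$ for $1\le|\alpha|\le m$.*

*Proof.* Put $\varphi=u-v$. By (L1) and (L2) there is $C_1$ such that, pointwise,
$$\big(Q_\xi(ju)-Q_\xi(jv)\big)\cdot j\varphi+\big(F_u(u)-F_u(v)\big)\cdot\varphi\ge\tfrac\delta2|D^m\varphi|^2+\delta|\varphi|^q-C_1\sum_{|\alpha|<m}|D^\alpha\varphi|^2 .$$
Choose $M=K$ so large that, for all $\varphi\in H^m(\Omega)$,
$$\big(C_1+\tfrac\delta4\big)\|\varphi\|^2_{H^{m-1}(\Omega)}\le\tfrac\delta4\|D^m\varphi\|_{L^2(\Omega)}^2+K\|P\varphi\|^2_{L^2(\Omega)} .$$
If no such choice existed, there would be functions $\varphi_M$, bounded in $H^m$ and of norm one in $H^{m-1}$, with $P\varphi_M\to0$. Poincaré's inequality on the small cubes gives $\varphi_M\to0$ in $L^2$. This contradicts Rellich's theorem.

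On a unit cell, $\rho=\bar\rho\,(1+O(\gamma))$ in $C^m$ for some constant $\bar\rho$. Also $|Q_\xi(ju)-Q_\xi(jv)|\le C|j\varphi|$. The contribution of this cell is therefore at least
$$\bar\rho\,\big(\tfrac\delta4-C(1+K)\gamma\big)\|\varphi\|_{H^m}^2+\delta\int\rho|\varphi|^q .$$
Choose $\gamma$ small and sum over the cells. ∎

*Proof of Theorem 13.* For $\Lambda$-periodic $u$ and $z$ define
$$\Phi(u,z)=W_\Lambda(u)+\frac K{2|\Lambda|}\int_{\mathbb R^d/\Lambda}|Pu-z|^2 .$$
By Lemma 14 with $\rho=1$, the function $\Phi(\cdot,z)$ is strictly convex and coercive on $X_\Lambda$. Its unique minimizer $u(z)$ is characterized by
$$A(u(z))[\varphi]=K\int z\cdot\varphi\quad\text{for all }\varphi\in X_\Lambda.\tag{4}$$
The same lemma shows that $z\mapsto u(z)$ is continuous into $X_\Lambda$ and Lipschitz into $H^m$. By uniqueness it commutes with translations and does not depend on the lattice of periods used.

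Put $w(z)=\Phi(u(z),z)$. The difference $w(z')-w(z)$ lies between the values of $\Phi(u,z')-\Phi(u,z)$ at $u=u(z')$ and at $u=u(z)$. Hence $w$ is differentiable, and $\nabla w(z)$ is a positive constant multiple of $z-Pu(z)$. This gives (A1). By (4), the maps $z\mapsto u(z)$ and $u\mapsto Pu$ are mutually inverse on the two critical sets, and they preserve the mean action.

*Dissipativity.* Put $\langle x\rangle=(1+|x|^2)^{1/2}$. For a fixed small $\sigma>0$, Lemma 14 applies to the weights
$$\rho_n(x)=\sum_{\lambda\in\Lambda}e^{-\sigma\langle x-n-\lambda\rangle}.$$
Their integrals over $\mathbb R^d/\Lambda$ do not depend on $\Lambda$ or $n$, and they are uniformly bounded below on $n+\Omega$.

Take $u=u(z)$ and $v=0$. By (4), the left side in Lemma 14 is at most $\int\rho_n(K|z||u|+C|ju|)$. Young's inequality gives
$$\int_{n+\Omega}|ju(z)|^2+|u(z)|^q\le C\big(1+\|z\|_\infty^{q/(q-1)}\big),\tag{5}$$
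where $\|z\|_\infty$ is the largest modulus of a coordinate of $z$.

Since $q/(q-1)<2$, there is $R$ such that $\|Pu(z)\|_\infty\le\frac12\|z\|_\infty$ whenever $\|z\|_\infty\ge R$. In this region $\|z\|_\infty$ decreases at a definite rate along the negative gradient flow. Take $B=[-R,R]^\nu$. Then (A2) holds, and all critical points of $w$ are interior to $N_\Lambda$. Moreover, the flow deformation retracts $\{w\le c\}$ onto $\{w\le c\}\cap N_\Lambda$.

*Locality.* For periodic $z\in B^{\mathbb Z^d}$ put
$$S(z)=\int_\Omega L(x,ju(z))+\tfrac K2|Pu(z)-z|^2 .$$
The mean action of $S$ is $w$. For two periodic configurations, apply Lemma 14 on a common lattice with weight $\rho_0$. With $\varphi=u(z)-u(z')$ this gives
$$\int_\Omega|j\varphi|^2+|\varphi|^q\le C\int_{\mathbb R^d}e^{-\sigma\langle x\rangle}|z-z'|^2 .$$
By (5) and the growth conditions,
$$|S(z)-S(z')|\le C\big(\|\varphi\|_{H^m(\Omega)}+\|\varphi\|_{L^q(\Omega)}+|z_0-z_0'|\big).$$
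Thus $S$ is uniformly continuous on the dense set of periodic configurations. It extends to $B^{\mathbb Z^d}$, and $\operatorname{var}_r$ decays exponentially. We have obtained a short range local action satisfying (i).

*Topology.* The function $\Phi$ is strictly convex in each variable. Moving $u$ along segments deformation retracts $\{\Phi\le c\}$ onto $\{(u(z),z):w(z)\le c\}$. Moving $z$ along segments deformation retracts it onto $\{(u,Pu):W_\Lambda(u)\le c\}$.

A critical point $(u_*,z_*)$ at level $c$ is the only point of $\{\Phi\le c\}$ with $u=u_*$, and also the only one with $z=z_*$. Both deformations therefore preserve its complement. Since $z_*$ is interior to $N_\Lambda$, excision completes the proof of (ii). ∎

## 7. Monotone systems

**Definition 15.** A *monotone system* is either of the following.

**(M1)** A local action for which $B$ is a product of intervals and each $W_\Lambda$ is $C^\infty$. Its Hessian at each point is required to be irreducible, with nonpositive off-diagonal entries.

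**(M2)** A scalar equation $\Delta u=f(x,u)$, with $f=F_u$ and $F$ smooth and $\mathbb Z^d$-periodic in $x$, together with smooth period-one functions $\phi^-<\phi^+$ satisfying
$$\Delta\phi^-\ge f(x,\phi^-),\qquad\Delta\phi^+\le f(x,\phi^+).$$
Only solutions between $\phi^-$ and $\phi^+$ are considered.

For example, if $F$ is also periodic in $u$, then $\phi^\pm$ can be vertical translates of a period-one minimizer.

To regard (M2) as a dissipative system, let $\bar s$ be the point of $[\phi^-(x),\phi^+(x)]$ nearest to $s$. Replace $f(x,s)$ by $f(x,\bar s)+(s-\bar s)^3$, keeping $F$ unchanged between $\phi^-$ and $\phi^+$. Then $L=\frac12|\nabla u|^2+F$ satisfies Definition 12 with $q=4$.

Testing the modified equation with $\varphi=(u-\phi^+)_+$ gives $\int|\nabla\varphi|^2+\varphi^4\le0$, and similarly for $\phi^-$. Its periodic solutions are therefore exactly those under consideration. The same computation shows that replacing $u$ by $\min(u,\phi^+)$ strictly lowers $W$, unless $u\le\phi^+$.

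In both cases there is a strongly order-preserving semiflow along which $W$ strictly decreases away from solutions [Sm, Chs. 4 and 7]. It is $\psi^t$ in case (M1), and the parabolic flow $u_t=\Delta u-f(x,u)$ in case (M2).

*Proof of Theorem 3.* A periodic function which is ordered with respect to one of its translates equals that translate. So if no two periodic solutions cross, the first alternative holds.

Suppose that $v^1$ and $v^2$ cross. Let $v^+$ and $v^-$ be the pointwise maximum and minimum of the finitely many translates of $v^1$ and $v^2$. Both have period one. Let $m^+$ be the minimum of $W_1$ on the cone $\{v\ge v^+\}$, and $m^-$ its minimum on $\{v\le v^-\}$. These minima are attained, in case (M2) by the direct method and between $\phi^-$ and $\phi^+$.

An element of the upper cone lies above every translate of $v^1$ and $v^2$. It equals none of them, because $v^1$ and $v^2$ cross. By the strong comparison principle, the semiflow carries it strictly above $v^+$ at once. Hence every minimizer in the upper cone is a solution lying strictly above $v^+$. Likewise, every minimizer in the lower cone is a solution lying strictly below $v^-$. By symmetry, assume that $m^+\ge m^-$.

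In case (M1) put $u(z)=z$ and $w=W_1$. In case (M2) take $u(z)$ and $w$ from §6.2, with period one. There
$$-\Delta u(z)+f(x,u(z))=K(z-Pu(z)),$$
and the right side is uniformly bounded for $z\in B$. The weak maximum principle and $W^{2,s}$ estimates bound $u(z)$ in $C^1$. Hence $z\mapsto u(z)$ is continuous into $C^0$.

The set $U=\{z\in B:u(z)\ge v^+\}$ is thus compact. At a point $z$ of its boundary in $B$, the function $u(z)$ touches $v^+$, so
$$w(z)\ge W_1(u(z))>m^+ .$$
For some $\eta>0$ and all $c\in[m^+,m^++\eta]$, the set $\{w\le c\}$ therefore misses this boundary. It has a point in $U$ and a point outside $U$, given by the minimizers in the two cones. So it is disconnected.

The critical values of $W_1$ form a compact null set. In case (M1) this is Sard's theorem. In case (M2) the period-one solutions form a compact subset of $C^{2,\alpha}$. Near each of them, Lyapunov–Schmidt reduction gives a smooth function of finitely many variables with the same critical values, and Sard's theorem applies again. Hence $[m^+,m^++\eta]$ contains an essential interval.

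Finally, in both cases
$$W(\max(u,v))+W(\min(u,v))\le W(u)+W(v).$$
The maximum of all translates of a minimizer of $W_\Lambda$ is therefore again a minimizer, and it has period one. Thus $\min W_\Lambda=\min W_1$ for every $\Lambda$. ∎

## 8. Postlude

### 8.1. Sharpness

*1. Visibility is needed.* The dissipative equation $\Delta u=u^2(u-1)$ has exactly two periodic solutions. Indeed, the maximum principle gives $u\le1$. Then $u$ is superharmonic, hence constant, and so equal to $0$ or $1$.

*2. The exponent $1/d$ is optimal.* Take $L=\frac12|\nabla u|^2+\frac14(1-u^2)^2$. A period-one solution with mean $\bar u$ satisfies $\int|\nabla u|^2\le\int|u-\bar u|^2$, so it is constant by Poincaré's inequality. The critical values of $W_1$ are $0$ and $\frac14$, and there are two minimizers. Every compact subinterval of $(0,\frac14)$ of positive length is thus essential.

A periodic solution other than $\pm1$ satisfies $|u|<1$ and $\int(u-u^3)=0$, so it has a zero $x_0$. Gradient estimates bound $\int_{|x-x_0|<1}L$ from below. By Modica's monotonicity formula [Md], $R^{1-d}\int_{|x-x_0|<R}L$ is nondecreasing in $R$.

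A vector outside $p\mathbb Z^d$ belongs to at most a fraction $1/p$ of the lattices of index $p$. Hence some lattice $\Lambda$ of index $p$ has no nonzero vector shorter than $c\,p^{1/d}$. For this lattice and large $p$, no $\Lambda$-periodic solution has mean action in $(0,c'p^{-1/d})$.

*3. Small interfaces are needed.* On a finite graph whose Laplacian has spectral gap greater than $1$, the same Poincaré argument shows that $\Delta u=u^3-u$ has only constant solutions. With a strong enough coupling constant, this applies to every graph in an expander family. So $\mathbb Z^d$ cannot be replaced by a group whose finite quotients form such a family.

### 8.2. Questions

*1. Composite index.* Proposition 10 uses that $G$ acts freely away from its fixed set. Does an essential interval force solutions with period group exactly $\Lambda$ for every lattice of large index?

*2. Broken symmetry.* Does Theorem 2(c) hold without a ground state of period one? This calls for a version of Proposition 9 with $c$ of order $\varepsilon^d$.

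*3. Aperiodic solutions.* Is every number in an essential interval the mean action of an ergodic translation-invariant measure on bounded solutions? This would give an analogue of Aubry–Mather sets for non-minimizing solutions.
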